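\documentclass[reqno]{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Olin}{\Omega_{\mathrm{lin}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Free diffeological vector spaces]{The Classification of Free Diffeological
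Vector Spaces on Manifolds and Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the isomorphism problem for the free diffeological vector spaces on
manifolds and orbifolds. Two closed manifolds have isomorphic free diffeological
vector spaces exactly when they have the same dimension and the same Euler
characteristic. For compact orbifolds the Euler characteristic is replaced by a
finitely supported measure on the conjugacy classes of the orthogonal group, and
in the non-compact case only the dimension survives. The invariants come from a
rank and a family of Fredholm indices attached to projective diffeological vector
spaces. We also show that there is only one countably generated projective
diffeological vector space of infinite rank, and we exhibit a projective
diffeological vector space which is not free on any diffeological space.
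\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A diffeological space $X$ generates a free diffeological vector space $F(X)$, whose
elements are the finite linear combinations of points of $X$. The spaces $F(M)$, for
$M$ a manifold, play the part in diffeological linear algebra that free modules play
in ring theory. Wu~\cite{Wu1} showed that the projective diffeological vector spaces
are exactly the smooth direct summands of their direct sums, and developed
homological algebra on this basis. Christensen and Wu~\cite{CW} compared projectivity
with several other conditions. They placed it strictly between fineness and
separation of points by smooth linear functionals, and found necessary conditions for
$F(X)$ to be projective. Further examples of projectives, and of smooth splittings,
were constructed in~\cite{Wu2}.

In this paper we ask which of these spaces are isomorphic to each other. For the free
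spaces on manifolds, the answer is as follows. Manifolds need not be connected or
orientable.

\begin{thm}\label{thm:manifolds}
Let $M$ and $N$ be non-empty manifolds. Then $F(M)\cong F(N)$ if and only if
$\dim M=\dim N$ and either both are non-compact, or both are compact and
$\chi(M)=\chi(N)$.
\end{thm}

For instance, all closed $3$-manifolds have the same free diffeological vector space,
while a closed connected orientable surface can be recovered from its free
diffeological vector space.

The Euler characteristic does not appear in the neighbouring theories. In topology,
the spaces of finitely supported measures on two finite polyhedra of positive
dimension, with their weak topologies, are isomorphic exactly when the dimensions
agree~\cite{Pa,Pe}. In convenient analysis, the free object on a closed manifold $M$ is
the dual of $C^\infty(M)$~\cite[Section~23]{KM}. This forgets even the dimension, since
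eigenfunction expansions identify $C^\infty(M)$ with the space of rapidly decreasing
sequences whenever $\dim M>0$.

Theorem~\ref{thm:manifolds} is a special case of a classification for orbifolds. Write
$(h)$ for the conjugacy class of $h\in O(n)$. For a finite subgroup $H\subseteq O(n)$,
put
\[
  \nu_H=\frac1{|H|}\sum_{h\in H}(h),
\]
a formal rational combination of conjugacy classes. If $X$ is a compact $n$-orbifold,
let $X_{(H)}$ be the set of points whose local group is conjugate to $H$. The
\dfn{Euler measure} of $X$ is
\[
  \mu(X)=\sum_{(H)}\chi_c(X_{(H)})\,\nu_H ,
\]
where $\chi_c$ is the Euler characteristic with compact supports. The coefficient of
$(1)$ is Satake's orbifold Euler characteristic~\cite{Sa}, and the other coefficients
are the corresponding numbers for the twisted sectors. (See~\cite{GLM} for related
additive invariants.) For a manifold, $\mu(M)=\chi(M)\,(1)$. Here is our main result.

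\begin{thm}\label{thm:orbifolds}
Let $X$ and $Y$ be non-empty orbifolds. Then $F(X)\cong F(Y)$ if and only if
$\dim X=\dim Y$ and either both are non-compact, or both are compact and
$\mu(X)=\mu(Y)$.
\end{thm}

The dimension is detected by an invariant $\rk V\in\N\cup\{\infty\}$, the \dfn{rank},
which makes sense for every diffeological vector space (Definition~\ref{de:rank}). It
gives a good deal of information about arbitrary projectives. Call $V$
\dfn{countably generated} if it is a quotient of a countable direct sum of spaces
$F(M)$, with each $M$ a manifold.

\begin{thm}\label{thm:rank}
Let $P$ be a projective diffeological vector space.
\begin{enumerate}
\item If $X$ is a non-empty compact orbifold of dimension $n\ge1$, then $F(X)$ is a
smooth direct summand of $P$ if and only if $\rk P\ge n$.
\item $P$ is fine if and only if $\rk P=0$.
\item If $P$ is countably generated and $\rk P=\infty$, then
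$P\cong F(\coprod_{n\ge1}\R^n)$.
\end{enumerate}
\end{thm}

In cases (2) and (3), $P$ is free. This fails in rank one.

\begin{thm}\label{thm:nonfree}
The subspace of $F(\R/\Z)$ spanned by the vectors $[x]-[-x]$ is projective, but it is
not isomorphic to $F(X)$ for any diffeological space $X$.
\end{thm}

After recalling background in Section~\ref{se:background}, we prove
Theorems~\ref{thm:rank} and~\ref{thm:nonfree} in Section~\ref{se:projective}. That
section also contains the observation behind the invariance of $\chi$ and $\mu$. A
smooth linear map $F(M)\to F(N)$ acts on differential forms, and although it need not
commute with the exterior derivative, it does so modulo compact operators. As a result,
summands of $F(S^n)$ have Fredholm indices. Whether the rank and these indices classify
\emph{all} such summands remains open. Section~\ref{se:applications} gives
applications, and shows that Theorem~\ref{thm:orbifolds} covers every orbit space $X$ of
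a compact Lie group action on a connected manifold for which $F(X)$ is projective. The
proof of Theorem~\ref{thm:orbifolds} is completed in Section~\ref{se:proof}, where the
isomorphisms are produced by cutting and pasting.

Several tools are adapted from other subjects. Lemma~\ref{le:swindle} is the swindle of
Eilenberg and Pe{\l}czy\'nski, and Theorem~\ref{thm:rank}(3) is an analogue of Bass's
theorem on big projective modules~\cite{Ba}. Proposition~\ref{prop:cancel} follows
Cuntz's argument for purely infinite $C^*$-algebras~\cite{Cu}. The Euler characteristic
of a complex modulo compact operators is studied in~\cite{Am,Tar}. The use of surgery in
Section~\ref{se:proof} is modelled on~\cite{KKNO}, and Lemma~\ref{le:groups} uses a
combinatorial form of the Becker--Gottlieb transfer~\cite{BG}.

\section{Background and conventions}\label{se:background}

We use the terminology of~\cite{IZ} and~\cite[Section~2]{CW} for diffeological spaces
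and diffeological vector spaces. A diffeological vector space is \dfn{fine} if each plot
is locally a smooth map into a finite-dimensional subspace with its standard smooth
structure. It is \dfn{projective} if smooth linear maps out of it lift along linear
subductions. A \dfn{summand} is a smooth direct summand, or equivalently a retract by
smooth linear maps, or the image of a smooth linear idempotent.

We need the following facts from~\cite{Wu1}; see also~\cite[Section~3]{CW}. Write $[x]$
for the basis vector of $F(X)$ given by $x\in X$. Smooth linear maps $F(X)\to V$
correspond to smooth maps $X\to V$. Locally, a plot of $F(X)$ is a finite sum
\[
  \sum_i r_i[g_i]\colon\ z\longmapsto\sum_i r_i(z)\,[g_i(z)],
\]
with the $r_i$ smooth functions and the $g_i$ plots of $X$. The functor $F$ takes
disjoint unions to direct sums and subductions to subductions. A plot of a direct sum
locally lies in a finite partial sum. Finally, $P$ is projective if and only if it is a
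summand of $F(Z)$ for some disjoint union $Z$ of manifolds.

If $M$ is a closed manifold, a partition of unity shows that every smooth linear map
$u:F(M)\to F(X)$ has a global \dfn{presentation} $u=\sum_{i=1}^k r_i[g_i]$, in which
$g_i:U_i\to X$ is defined on a coordinate ball and $r_i$ has compact support in $U_i$.

If a finite group $G$ acts smoothly on a diffeological space $Y$, then
$[Gy]\mapsto|G|^{-1}\sum_g[gy]$ identifies $F(Y/G)$ with the summand $F(Y)^G$ of $F(Y)$.

\begin{de}[\cite{IKZ}]
An \dfn{$n$-orbifold} is a diffeological space which is locally diffeomorphic to
quotients $\R^n/H$, with $H$ a finite subgroup of $O(n)$.
\end{de}

By~\cite{IKZ}, these are the effective orbifolds of the classical theory. In particular,
each point has a local group, well defined up to conjugacy in $O(n)$. Local groups may
contain reflections, and points on a mirror are not regarded as boundary points. An
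\dfn{orbifold with boundary} is also allowed charts $(\R^{n-1}/H)\times[0,\infty)$. These
will only be used as building blocks, and we never apply $F$ to an orbifold with
non-empty boundary.

The orthonormal frame bundle of an $n$-orbifold $X$ is a manifold on which $O(n)$ acts
with quotient $X$, the stabilizers being the local groups. Collars, handle decompositions
and triangulations adapted to the sets $X_{(H)}$ are therefore provided by equivariant
differential topology~\cite{Wa,Il1,Il2}. The number $\chi_c(X_{(H)})$ is the alternating
count of the open simplices in $X_{(H)}$, and we define $\mu$ for compact orbifolds with
boundary by the same formula as before.

Suppose that a finite group $G$ acts effectively on a compact connected $n$-manifold $M$,
possibly with boundary. Then
\begin{equation}\label{eq:mu}
  \mu(M/G)=\frac1{|G|}\sum_{g\in G}\ \sum_{C}\chi(C)\,(dg_C),
\end{equation}
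where $C$ runs over the components of the fixed set $M^g$ and $dg_C$ is the derivative of
$g$ on $T_xM$ for any $x\in C$. To see this, take an equivariant triangulation in which
each simplex $\sigma$ is fixed pointwise by its stabilizer $G_\sigma$. Both sides equal
$|G|^{-1}\sum_\sigma\sum_{g\in G_\sigma}(-1)^{\dim\sigma}(dg_\sigma)$. In particular,
$\mu(D^n/H)=\nu_H$.

\medskip
\noindent\textbf{Conventions}
\smallskip

Manifolds and orbifolds are Hausdorff, second countable and of a single dimension. They
have no boundary unless we say so. A disjoint union of manifolds may have any number of
components, of varying dimensions. The symbol $\cong$ between diffeological vector spaces
denotes a smooth linear isomorphism with smooth inverse.

\section{Projective diffeological vector spaces}\label{se:projective}

In this section we construct the rank and the indices, and prove
Theorems~\ref{thm:rank} and~\ref{thm:nonfree}.

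\subsection{Linear forms and rank}

A plot of $F(Z)$ can be written as $\sum r_i[g_i]$ in many ways. The next lemma is our
means of dealing with this.

\begin{lem}\label{le:generic}
Let $Z$ be a disjoint union of manifolds, and let $p=\sum_{i=1}^kr_i[g_i]:U\to F(Z)$ be a
plot.
\begin{enumerate}
\item Call $z\in U$ \dfn{generic} if it has a neighbourhood on which any two of the $g_i$
agree either everywhere or nowhere. The generic points form a dense open set.
\item If $\alpha$ is a continuous covariant tensor field on $Z$, then
$\sum r_i\,g_i^*\alpha$ depends only on $p$ and $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The non-generic points form the union of the boundaries of the finitely many closed sets
$\{g_i=g_j\}$. This gives (1). For (2), it is enough to show that the sum vanishes when
$p=0$. Near a generic point, collect the terms having the same $g_i$. Every collected
coefficient is zero, so the sum vanishes there. By continuity it vanishes on $U$.
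\end{proof}

\begin{de}\label{de:rank}
A \dfn{linear $k$-form} on a diffeological vector space $V$ assigns to each plot
$p:U\to V$ a $k$-form $\omega(p)$ on $U$, in such a way that
\[
  \omega(p\circ f)=f^*\omega(p)\qquad\text{and}\qquad
  \omega(rp+q)=r\,\omega(p)+\omega(q)
\]
for all smooth $f:U'\to U$, smooth $r:U\to\R$ and plots $p,q:U\to V$. We denote the space
of these by $\Olin^k(V)$. The \dfn{rank} $\rk V$ is the supremum in $\N\cup\{\infty\}$ of
the $k$ with $\Olin^k(V)\ne0$.
\end{de}

The linear $0$-forms are the smooth linear functionals. Since $\Olin^k$ is a contravariant
functor, a summand of $V$ has rank at most $\rk V$.

Let $Z$ be a disjoint union of manifolds. A linear form $\omega$ on $F(Z)$ restricts to an
ordinary form $\alpha$ on $Z$, and $\omega(\sum r_i[g_i])=\sum r_i\,g_i^*\alpha$. By
Lemma~\ref{le:generic}, every $\alpha$ arises in this way. Hence
$\Olin^k(F(Z))=\Omega^k(Z)$, and $\rk F(M)=\dim M$ for a non-empty manifold $M$. If
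$u:F(Z')\to F(Z)$ is given locally by $\sum r_i[g_i]$, then the induced map on forms is
\begin{equation}\label{eq:pullback}
  u^*\alpha=\sum_i r_i\,g_i^*\alpha .
\end{equation}
By Lemma~\ref{le:generic}, this formula also defines $u^*$ on all continuous covariant
tensor fields. It is linear in $u$, and $(uv)^*=v^*u^*$.

\subsection{Summands}

\begin{lem}\label{le:summand}
Let $X$ and $Y$ be non-empty orbifolds of the same dimension $n\ge1$.
\begin{enumerate}
\item If $X$ is compact or $Y$ is non-compact, then $F(X)$ is a summand of $F(Y)$.
\item If $X$ is compact and $B\subseteq\R^n$ is open and non-empty, then the identity of
$F(X)$ factors through the natural map $F(B)\to F(\R^n)$.
\item $F(X)$ is projective of rank $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a countable, locally finite cover of $X$ by the images of charts
$\psi_l:\R^n\to U_l\cong\R^n/H_l$, taking it finite if $X$ is compact. Let $(\rho_l)$ be a
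smooth partition of unity with $\supp\rho_l$ a compact subset of $U_l$. Let
$\beta_l:\R^n\to\R$ be smooth, compactly supported and equal to $1$ on
$\psi_l^{-1}(\supp\rho_l)$. The manifold points of $Y$ are dense, so under either
hypothesis of (1) there are open embeddings $\phi_l:\R^n\to Y$ whose images are disjoint
and form a locally finite family. Define $a:F(X)\to F(Y)$ and $b:F(Y)\to F(X)$ by
\[
  a[x]=\sum_l\frac{\rho_l(x)}{|H_l|}\sum_{h\in H_l}[\phi_l(hx_l)],
  \qquad b[\phi_l(y)]=\beta_l(y)\,[\psi_l(y)],
\]
where $x_l$ is any point of $\psi_l^{-1}(x)$, and $b$ is zero on the remaining points of
$Y$. Both maps are smooth, and $ba=1$. This proves (1). For (2), take $Y=\R^n$ and place
the images of the $\phi_l$ in $B$. By (1), $F(X)$ is a summand of $F(\R^n)$ and has $F(S^n)$
as a summand, which gives (3).
\end{proof}

In particular, $F(M)$ is a summand of $F(\N\times S^n)$ for every $n$-manifold $M$. So
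every projective is a summand of $F(Z)$ with $Z$ a disjoint union of spheres of positive
dimension.

\begin{proof}[Proof of Theorem~\ref{thm:rank}(1)]
The condition $\rk P\ge n$ is necessary by Lemma~\ref{le:summand}(3). Assume that it holds,
and write $P$ as the image of an idempotent $e$ on $F(Z)$, with $Z$ a disjoint union of
manifolds. For some $k\ge n$ there is a $k$-form $\alpha$ on $Z$ with $e^*\alpha\ne0$. By
Lemma~\ref{le:generic}(1), we can find a point $z$ with $(e^*\alpha)_z\ne0$ near which
$e=\sum r_i[g_i]$, with the points $g_i(z)$ distinct. By~\eqref{eq:pullback}, we may number
the terms so that $r_1(z)\ne0$ and $g_1$ has rank at least $n$ at $z$.

Choose a smooth map $\sigma:B\to Z$ from a ball about $0\in\R^n$ such that $\sigma(0)=z$ and
$g_1\sigma$ is an immersion at $0$. Choose a smooth map $\pi:Z\to\R^n$ such that
$\pi g_1\sigma$ is the identity near $0$. Let $\beta$ be a smooth function supported in the
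component of $g_1(z)$, equal to $1$ near $g_1(z)$ and to $0$ near the other $g_i(z)$. For
$B$ small enough, the formulas
\[
  a[x]=r_1(\sigma(x))^{-1}\,e[\sigma(x)]\qquad\text{and}\qquad b[y]=\beta(y)\,[\pi(y)]
\]
define smooth linear maps $a:F(B)\to P$ and $b:F(Z)\to F(\R^n)$ with $ba[x]=[x]$. Thus
$F(B)\to F(\R^n)$ factors through $P$. By Lemma~\ref{le:summand}(2), so does the identity
of $F(X)$.
\end{proof}

\begin{rem}\label{rem:support}
The retraction $P\to F(X)$ just constructed is the restriction of a smooth linear map on
$F(Z)$ which vanishes on all components of $Z$ but one, and that component has dimension
at least $n$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:rank}(2)]
A plot of a fine space is locally $\sum r_iv_i$ with the $v_i$ constant. Forms of positive
degree vanish on constant plots, so fine spaces have rank $0$.

Conversely, let $\rk P=0$, and write $P$ as the image of an idempotent $e$ on $F(Z)$, with
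$Z$ a disjoint union of spheres. Then $e^*$ is zero on $1$-forms. Let $M$ be a finite union
of components of $Z$, and put $V=e(F(M))$. We claim that $V$ is finite-dimensional. By
compactness, $V\subseteq F(M')$ for another finite union of components $M'$. Let $u$ be the
restriction of $e$ to $F(M')$, followed by the projection onto $F(M')$. Then $u$ is the
identity on $V$, and $u^*$ is zero on $1$-forms. For a presentation $u=\sum r_i[g_i]$ and a
smooth function $f$, we therefore have
\[
  d(u^*f)=\sum_i(f\circ g_i)\,dr_i .
\]
So $\|u^*f\|_{C^1}\le C\|f\|_{C^0}$, and $u^*$ is a compact operator on $C^0(M')$. Its
adjoint is a compact operator on the space of measures which fixes $V$ pointwise. This proves
the claim.

Every plot of $P$ lies locally in some $F(M)$, and hence in the corresponding $V$.
Finite-dimensional subspaces of a projective are fine~\cite[Theorem~1.1]{CW}, so $P$ is fine.
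\end{proof}

\subsection{Absorption and cancellation}

Write $V^{(\N)}$ for the direct sum of countably many copies of $V$.

\begin{lem}\label{le:swindle}
If $V\cong V^{(\N)}$ and each of $P$ and $V$ is a summand of the other, then $P\cong V$.
\end{lem}

\begin{proof}
From $V\cong P\oplus Q$ we get $V\cong P^{(\N)}\oplus Q^{(\N)}\cong P\oplus V$. From
$P\cong V\oplus R$ and $V\oplus V\cong V$ we get $P\oplus V\cong P$.
\end{proof}

\begin{prop}\label{prop:noncompact}
A non-empty orbifold $X$ of dimension $n\ge1$ satisfies $F(X)\cong F(\R^n)$ if and only if it
is non-compact.
\end{prop}

\begin{proof}
If $X$ is non-compact, then Lemmas~\ref{le:summand}(1) and~\ref{le:swindle} give
$F(X)\cong F(\N\times\R^n)$, and the same applies to $\R^n$. If $X$ is compact, then the image
of a smooth linear map $F(X)\to F(\R^n)$ lies in the span of a compact subset of $\R^n$, so the
map is not onto.
\end{proof}

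\begin{proof}[Proof of Theorem~\ref{thm:rank}(3)]
Let $Z=\coprod_{n\ge1}\N\times S^n$. As $P$ is countably generated and projective, it is a
summand of $F(Z)$. We will show that $F(Z)$ is a summand of $P$. Lemma~\ref{le:swindle} then
gives $P\cong F(Z)$, and this applies to $F(\coprod_{n\ge1}\R^n)$ as well.

Inductively choose $n_1<n_2<\cdots$ and smooth linear maps $a_k:F(S^{n_k})\to P$ and
$b_k:F(Z)\to F(S^{n_k})$ with $b_ka_k=1$, where $b_k$ is as in Remark~\ref{rem:support}. The
image of $a_k$ involves only finitely many components of $Z$. We take $n_{k+1}$ larger than
their dimensions, and larger than the dimension of the component supporting $b_k$. Then the
$b_k$ are supported on distinct components, so together they define a smooth linear map $b$
from $P$ to $V=\bigoplus_kF(S^{n_k})$. The $a_k$ define $a:V\to P$, and $b_la_k=0$ for $l>k$.
So $ba$ preserves each partial sum $\bigoplus_{k\le m}F(S^{n_k})$ and is unipotent on it. Hence
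$ba$ is an automorphism, and $V$ is a summand of $P$. Finally, the components of $Z$ can be
assigned to distinct spheres $S^{n_k}$ of larger dimension, so $F(Z)$ is a summand of $V$ by
part (1).
\end{proof}

For $n\ge1$, let $\cP_n$ be the class of diffeological vector spaces isomorphic to summands of
$F(S^n)$. By Theorem~\ref{thm:rank}(1), it is closed under finite direct sums and contains
$F(X)$ for every compact orbifold $X$ of dimension at most $n$. Let $K_n$ be its Grothendieck
group under direct sum, and write $\cl P$ for the class of $P$.

\begin{prop}\label{prop:cancel}
If $P,Q\in\cP_n$ have rank $n$ and $\cl P=\cl Q$ in $K_n$, then $P\cong Q$.
\end{prop}

\begin{proof}
The isomorphism classes of rank $n$ members of $\cP_n$ form a commutative semigroup $S$. For
$a,b\in S$ there is $c\in S$ with $a+c=b$. Indeed, $a$ is a summand of $F(S^n)$, and
$F(S^n)\oplus F(S^n)$ is a summand of $b$ by Theorem~\ref{thm:rank}(1), so $a$ has a complement
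of rank $n$ in $b$. Fix $a$ and choose $z$ with $a+z=a$. Every $b$ has the form $a+c$, so
$b+z=b$. Since $b+c=z$ can also be solved for $c$, $S$ is a group.

By hypothesis, $P\oplus R\cong Q\oplus R$ for some $R\in\cP_n$. After adding $F(S^n)$ to $R$,
this is an equation in $S$, and we may cancel $R$.
\end{proof}

\subsection{The indices}

In this subsection, $\equiv$ denotes equality of bounded operators modulo compact operators.

Let $\cB=\bigoplus_{k=0}^n\cB^k$ be a graded Banach space and $d$ an operator of degree $1$ with
$d^2\equiv0$. We call $(\cB,d)$ a \dfn{Fredholm quasicomplex} if there is an operator $h$ of
degree $-1$ with $dh+hd\equiv1$. In that case $(d+h)^2\equiv1+h^2$, which is invertible because
$h$ is nilpotent. So $d+h:\cB^{\mathrm{even}}\to\cB^{\mathrm{odd}}$ is Fredholm, and we call its
index the index of $(\cB,d)$. The possible $h$ form a convex set, so the index does not depend on
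$h$. It is also unchanged when $d$ is altered by a compact operator of degree $1$.

Fix $n\geq1$ and a tensor product $E=\Lambda^{j_1}\otimes\dots\otimes\Lambda^{j_s}$ of exterior
power functors. We allow $s=0$, and then write $E=1$. Let $M$ be a finite disjoint union of closed
manifolds of dimension at most $n$. Define $\cB^k(M)$ to be the space of sections of
$\Lambda^kT^*M\otimes E(T^*M)$ of H\"older class $C^{n-k+1/2}$. Choose a Riemannian metric, and let
$d$ be the exterior covariant derivative for the induced connection on $E(T^*M)$. A smooth linear
map $u:F(M)\to F(N)$ induces a bounded operator $u^*:\cB(N)\to\cB(M)$ by~\eqref{eq:pullback}.

\begin{lem}\label{le:fredholm}
The pair $(\cB(M),d)$ is a Fredholm quasicomplex, and $du^*\equiv u^*d$ for every smooth linear
map $u:F(M)\to F(N)$.
\end{lem}

\begin{proof}
A pseudodifferential operator of order $m$ maps $C^{s+m}$ boundedly to $C^s$ when $s$ and $s+m$ are
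positive and not integers~\cite[Chapter~13, \S8]{Tay}, and the inclusion $C^{s+1}\to C^s$ is
compact. The operator $d^2$ is given by the curvature and has order $0$, so $d^2\equiv0$. Put
$L=(1+dd^*+d^*d)^{1/2}$. This is an invertible pseudodifferential operator of order $1$ which
preserves the grading and has scalar principal symbol $|\xi|$. For $h=d^*L^{-2}$, the operator
$dh+hd$ has order $0$ and principal symbol $1$. So $dh+hd\equiv1$.

For the second claim, it suffices to treat a single term $u=r[g]$ of a presentation. Let
$T=du^*-u^*d$. The Leibniz rule gives $T(f\omega)=(f\circ g)\,T\omega$ for functions $f$ on $N$. In
local frames, therefore, the components of $T\omega$ are combinations, with smooth coefficients, of
the components of $\omega$ composed with $g$. So $T$ loses no derivatives, and
$T:\cB^k(N)\to\cB^{k+1}(M)$ is compact.
\end{proof}

\begin{prop}\label{prop:index}
There is a homomorphism $\ind_E:K_n\to\Z$ such that
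\begin{equation}\label{eq:index}
  \ind_E\cl{F(M/G)}=\frac1{|G|}\sum_{g\in G}\ \sum_C\chi(C)\,\tr E(dg_C)
\end{equation}
whenever a finite group $G$ acts on a closed manifold $M$ of dimension at most $n$. Here $C$ runs
over the components of $M^g$. In particular, $\ind_1\cl{F(M)}=\chi(M)$.
\end{prop}

\begin{proof}
Given $P\in\cP_n$, choose $M$ as above and smooth linear maps $i:P\to F(M)$ and $p:F(M)\to P$ with
$pi=1$. Put $e=ip$. By Lemma~\ref{le:fredholm}, $e^*$ is a bounded idempotent commuting with $d$
modulo compact operators. So $(e^*\cB(M),e^*de^*)$ is a Fredholm quasicomplex, with $e^*he^*$ in the
role of $h$. Define $\ind_E\cl P$ to be its index.

Given a second choice $M',i',p'$, with any metric, put $u=i'p$ and $v=ip'$. Then $u=e'ue$, $v=eve'$,
$vu=e$ and $uv=e'$. So $u^*$ restricts to an isomorphism $e'^*\cB(M')\to e^*\cB(M)$. By
Lemma~\ref{le:fredholm}, it intertwines the differentials modulo compact operators. The index is
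therefore independent of all choices. It is additive, as one sees by taking disjoint unions.

For $P=F(M/G)$, use an invariant metric and let $e$ be the averaging idempotent. Then $e^*\cB(M)$
consists of the invariant sections. Applying $L^{-k}$ in degree $k$ identifies $\cB(M)$ with the
sections of class $C^{n+1/2}$, and turns $d+h$ into an invariant operator of order $0$ with the same
principal symbol as $(d+d^*)L^{-1}$. Hence $\ind_E\cl P$ is the index, on invariant sections, of the
twisted de Rham operator $d+d^*$ from even to odd forms. By the Atiyah--Segal--Singer fixed point
formula~\cite{AS2,AS3}, the trace of $g$ on the kernel of this operator, minus its trace on the
cokernel, is $\sum_C\chi(C)\tr E(dg_C)$. Averaging over $G$ gives~\eqref{eq:index}.
\end{proof}

At this point we know that the conditions in Theorem~\ref{thm:manifolds} are necessary. For this, only
the case of trivial $E$ and $G$ is needed, where the last step is the Hodge theorem.

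\subsection{A projective which is not free}

We use a trace in the style of Hattori and Stallings, which counts fixed points with derivative $-1$.

\begin{proof}[Proof of Theorem~\ref{thm:nonfree}]
The subspace in question, $P$, is the image of the idempotent $e_0[x]=\frac12([x]-[-x])$. So it is
projective. In this proof, $M$ and $N$ denote finite disjoint unions of copies of $\R/\Z$, so that
derivatives of maps between them are real numbers.

\smallskip\noindent\textbf{Step 1: The trace.}
Let $J(N)$ be the vector space whose basis consists of the pairs $(\lambda,y)$ with
$\lambda\in\R\setminus\{0\}$ and $y\in N$, and interpret $(0,y)$ as $0$. For $\kappa\in\R$, define a
linear operator by $\kappa*(\lambda,y)=(\kappa\lambda,y)$. For a smooth curve $q=\sum r_i[g_i]$ in
$F(N)$, put
\[
  Jq(x)=\sum_ir_i(x)\,\bigl(g_i'(x),g_i(x)\bigr)\in J(N).
\]
We claim that:
\begin{itemize}
\item[$(\ast)$] if two curves agree at points $x_k\ne x$ with $x_k\to x$, then they have the same value
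of $J$ at $x$.
\end{itemize}
Subtracting, we may suppose that $q(x_k)=0$. Pass to a subsequence along which the partition of the
indices defined by $g_i(x_k)=g_j(x_k)$ is constant. Within a block, the $g_i$ have the same value and
derivative at $x$, and the $r_i(x)$ sum to zero. So $Jq(x)=0$, proving $(\ast)$. In particular, $Jq$
depends only on $q$. By the chain rule, $J(q\circ g)(x)=g'(x)*Jq(g(x))$.

For an endomorphism $u$ of $F(M)$, regarded as a map $M\to F(M)$, let $\tau(u)$ be the sum over $x\in M$
of the coefficient of $(-1,x)$ in $Ju(x)$. In terms of a presentation,
\[
  \tau(u)=\sum_i\ \sum_{g_i(x)=x,\ g_i'(x)=-1}r_i(x).
\]
This sum is finite, since the relevant fixed points of $g_i$ form a closed discrete subset of
$\supp r_i$. For $u:F(M)\to F(N)$ and $v:F(N)\to F(M)$, we have $\tau(vu)=\tau(uv)$. Indeed, if $u=r[g]$
and $v=s[h]$, then $g$ matches the fixed points of $hg$ with those of $gh$, preserving the derivative and
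the weight $r(x)s(g(x))$. So idempotents with isomorphic images have the same trace. The map
$x\mapsto-x$ has two fixed points, so $\tau(e_0)=-1$.

\smallskip\noindent\textbf{Step 2: A second idempotent.}
Suppose that $P\cong F(X)$. Then there is a split surjection $F(\R/\Z)\to F(X)$. Take a presentation of
it, and precompose each of its maps $U_i\to X$ with a smooth map $\R/\Z\to U_i$ which is the identity on
the support of the coefficient. This shows that the surjection factors through $F(p)$ for a smooth map
$p:M\to X$. So $F(p)$ has a smooth linear section $s$. The idempotent $e=s\,F(p)$ has image isomorphic to
$P$, and we will obtain a contradiction by showing that $\tau(e)\ge0$.

Put $\xi_x=Je(x)$, and let $\xi_x(\lambda,y)$ denote its coefficient at $(\lambda,y)$. Fix $x$, write
$e=\sum_{i=1}^mr_i[g_i]$ near $x$, and let $g_0$ be the identity. Since $F(p)e=F(p)$, we have
$\sum_{i\ge1}r_i[pg_i]=[pg_0]$. Choose points $x_k\ne x$ converging to $x$ along which the partition of
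$\{0,\dots,m\}$ defined by $pg_i(x_k)=pg_j(x_k)$ is constant. The numbers $r_i(x)$, $i\ge1$, sum to $1$
over the block containing $0$, and to $0$ over every other block. If $i$ and $j$ are in the same block,
then $e[g_i(x_k)]=e[g_j(x_k)]$. So by $(\ast)$, the vector $g_i'(x)*\xi_{g_i(x)}$ depends only on the block
of $i$, and it equals $\xi_x$ on the block containing $0$. It follows that for every non-zero
$\xi\in J(M)$,
\begin{equation}\label{eq:blocks}
  \sum_{(\lambda,y)\,:\ \lambda*\xi_y=\xi}\xi_x(\lambda,y)=
  \begin{cases}1&\text{if }\xi=\xi_x,\\0&\text{otherwise.}\end{cases}
\end{equation}

\smallskip\noindent\textbf{Step 3: Positivity.}
Partition the points $y$ with $\xi_y\ne0$ according to the orbit of $\xi_y$ under the $*$-action of
$\R\setminus\{0\}$. Let $O$ be one class and fix $x\in O$. For $y\in O$, choose $\lambda_y$ with
$\xi_x=\lambda_y*\xi_y$. The contribution of $O$ to $\tau(e)$ is
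\[
  \sum_{y\in O}\xi_y(-1,y)=\sum_{y\in O}\xi_x(-\lambda_y,y).
\]
Since $\xi_x$ is a non-zero finite sum of basis vectors, its stabilizer is finite, so it is $\{1\}$ or
$\{\pm1\}$. In the first case the contribution is $0$, by~\eqref{eq:blocks} with $\xi=(-1)*\xi_x$. In the
second case $\xi_x(\lambda_y,y)=\xi_x(-\lambda_y,y)$, and the contribution is $\frac12$,
by~\eqref{eq:blocks} with $\xi=\xi_x$. Hence $\tau(e)\ge0$.
\end{proof}

\section{Some applications}\label{se:applications}

Our first application is that several familiar decomposition principles fail for projective
diffeological vector spaces.

\begin{cor}\
\begin{enumerate}
\item Each of $F(S^2)$ and $F(T^2)$ is a summand of the other, but they are not isomorphic.
\item If $M$ is a closed manifold of odd dimension, then $F(M)\cong F(M)\oplus F(M)$. However, no
$P\in\cP_n$ is isomorphic to $P\oplus\R^k$ with $k\ge1$.
\item The only indecomposable projective diffeological vector space is $\R$.
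\end{enumerate}
\end{cor}

\begin{proof}
Part (1) and the first claim of (2) follow from Lemma~\ref{le:summand} and Theorem~\ref{thm:manifolds}.
The second claim of (2) holds because $\ind_1\cl\R=1$. By Theorem~\ref{thm:rank}, a projective is either
fine, and so a direct sum of copies of $\R$, or has $F(S^1)\oplus F(S^1)$ as a summand. This gives (3).
\end{proof}

\begin{ex}
A compact connected orientable $2$-orbifold $X$ is determined up to diffeomorphism by $F(X)$. If $X$ has
genus $g$ and cone points of orders $m_1,\dots,m_k$, then
\[
  \mu(X)=(2-2g-k)\,(1)+\nu_{\Z/m_1}+\dots+\nu_{\Z/m_k}.
\]
The coefficients sum to $2-2g$. The rotations of largest order appearing in $\mu(X)$ give the largest
$m_j$ and its multiplicity. Subtracting these terms and repeating, we recover all of the $m_j$.
\end{ex}

Next we determine which orbit spaces have a projective free diffeological vector space.

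\begin{prop}\label{prop:orbit}
Let a compact Lie group $G$ act smoothly on a connected manifold $M$. Then $F(M/G)$ is projective if and
only if all orbits have the same dimension. In that case $M/G$ is an orbifold.
\end{prop}

\begin{proof}
Choose an invariant metric. Near the orbit of $x_0$, the slice theorem identifies $M/G$ with $V/G_{x_0}$,
where $V$ is the normal space to the orbit at $x_0$. The orbits have constant dimension exactly when, for
every $x_0$, the Lie algebra $\mathfrak g_{x_0}$ acts trivially on $V$. If so, then $M/G$ is an orbifold and
$F(M/G)$ is projective.

Conversely, suppose that $F(M/G)$ is projective, and let $q:M\to M/G$ be the quotient map. Then $F(q)$ has a
smooth linear section $s$. The map $e=s\,F(q)$ satisfies $F(q)e=F(q)$ and $e[\gamma x]=e[x]$ for
$\gamma\in G$. Write $e=\sum r_i[g_i]$ on a neighbourhood $U$ of $x_0$. Let $Z_i$ be the closed subset of $U$
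consisting of the $x$ for which $g_i(x)\in Gx$ and $dg_i$ vanishes on $T_x(Gx)$. If $x$ is generic, then some
$g_i(x)\in Gx$ has a non-zero coefficient in $e[x]$. For $\gamma$ near $1$, the point $g_i(\gamma x)$ lies in
the finite support of $e[\gamma x]=e[x]$, and so equals $g_i(x)$. Hence $x\in Z_i$. By
Lemma~\ref{le:generic}(1), the $Z_i$ cover $U$.

For each $i$ with $x_0\in Z_i$ and each $v\in V$, let $A_iv$ be the component of $(dg_i)_{x_0}v$ normal to
$Gx_0$. Given $v$, some $Z_i$ contains $\exp(t_kv)$ for a sequence of positive $t_k\to0$. As $g_i$ preserves
the distance to $Gx_0$ at these points, $|A_iv|=|v|$. For $\xi\in\mathfrak g_{x_0}$, the vector
$d\exp_{t_kv}(\xi v)$ is tangent to the orbit of $\exp(t_kv)$, so in the limit $A_i\xi v=0$. Thus $V$ is the
union of the finitely many real algebraic sets
\[
  \{v\in V:|A_iv|^2=|v|^2\text{ and }A_i\xi v=0\text{ for all }\xi\in\mathfrak g_{x_0}\}.
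\]
One of them must be all of $V$. For that $i$, the map $A_i$ is injective, so $\xi v=0$ for all $\xi$ and $v$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:orbifolds}}\label{se:proof}

The rank of $F(X)$ is $\dim X$. A $0$-orbifold is a countable discrete set, and for these the theorem is
clear. By Proposition~\ref{prop:noncompact}, it remains to compare compact orbifolds of a fixed dimension
$n\ge1$. The plan is to express both $\mu(X)$ and $\cl{F(X)}$ in terms of the same collection of linear
quotients.

Let $A_1,A_2,B_1,B_2$ be compact $n$-orbifolds with boundary, with all four boundaries identified with an
orbifold $\Sigma$. Put
\[
  X_{ij}=A_i\cup(\Sigma\times[0,1])\cup B_j .
\]
A \dfn{cut-and-paste invariant} is a diffeomorphism invariant $\psi$ of compact $n$-orbifolds without
boundary, with values in an abelian group, which is additive under disjoint union and always satisfies
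\[
  \psi(X_{11})+\psi(X_{22})=\psi(X_{12})+\psi(X_{21}).
\]
The Euler measure is an example, because $\chi_c$ is additive.

\begin{lem}\label{le:cut}
We have $F(X_{11})\oplus F(X_{22})\cong F(X_{12})\oplus F(X_{21})$. So $X\mapsto\cl{F(X)}\in K_n$ is a
cut-and-paste invariant.
\end{lem}

\begin{proof}
Both $X_{11}\sqcup X_{22}$ and $X_{12}\sqcup X_{21}$ contain one copy of each of $A_1$, $A_2$, $B_1$ and
$B_2$. Send $[x]$ to $[x]$ for $x$ in $A_1$, $A_2$ or $B_1$, and to $-[x]$ for $x$ in $B_2$. Choose a smooth
$\theta:[0,1]\to\R$ which is $0$ near $0$ and $\pi/2$ near $1$. Writing $[x,t]_{ij}$ for the basis vector given
by the point $(x,t)$ of the cylinder in $X_{ij}$, send
\begin{align*}
  [x,t]_{11}&\longmapsto\phantom{-}\cos\theta(t)\,[x,t]_{12}+\sin\theta(t)\,[x,t]_{21},\\
  [x,t]_{22}&\longmapsto-\sin\theta(t)\,[x,t]_{12}+\cos\theta(t)\,[x,t]_{21}.
\end{align*}
Near $t=0$ and $t=1$ these formulas extend the ones on the adjacent pieces, so the resulting linear map is
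smooth. Its inverse is defined in the same way using the inverse rotation.
\end{proof}

Let a finite group $H$ act orthogonally on $V_-$ and $V_+$, with $V_-\oplus V_+$ faithful and of dimension $n$.
Write $D(V)$ and $S(V)$ for the unit disc and sphere in $V$. A \dfn{handle} of \dfn{type} $(H,V_-,V_+)$ is
$(D(V_-)\times D(V_+))/H$. It is attached to a compact $n$-orbifold with boundary along an embedding of
$(S(V_-)\times D(V_+))/H$ into the boundary, and corners are then smoothed. Its \dfn{index} is $\dim V_-$.
Equivariant Morse theory~\cite[\S4]{Wa}, applied to the frame bundle, shows that every compact orbifold is built
from the empty set by attaching finitely many handles.

Call a diffeomorphism invariant $\phi$ of compact $n$-orbifolds with boundary \dfn{local} if
$\phi(\emptyset)=0$ and attaching a handle changes $\phi$ by an amount depending only on the type of the handle.
The Euler measure is local, again because $\chi_c$ is additive.

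\begin{lem}\label{le:discs}
For each compact $n$-orbifold $X$ there are finite subgroups $H_1,\dots,H_k$ of $O(n)$ and integers
$m_1,\dots,m_k$ such that $\phi(X)=\sum_im_i\,\phi(D^n/H_i)$ for every local invariant $\phi$.
\end{lem}

\begin{proof}
It is enough to show that the change in $\phi$ caused by a handle of type $(H,V_-,V_+)$ is such a combination,
with groups and coefficients independent of $\phi$. We use induction on the index. Attaching a handle of this
type to
\[
  W=\bigl(S(V_-)\times[1,2]\times D(V_+)\bigr)/H
\]
in the evident way produces $D^n/H$. So the change is $\phi(D^n/H)-\phi(W)$. If $V_-=0$, then $W$ is empty.
Otherwise, an invariant Morse function on $S(V_-)$ builds $W$ from the empty set using handles of index at most
$\dim V_--1$, and the inductive hypothesis applies.
\end{proof}

For a compact $n$-orbifold $W$ with boundary, let $\widehat W=\partial(W\times[-1,1])$ be its double, and let
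$\overline W$ be the quotient of $\widehat W$ by the involution $t\mapsto-t$. Thus $\overline W$ is obtained from
$W$ by turning the boundary into a mirror. If $W$ has no boundary, then $\widehat W=W\sqcup W$ and
$\overline W=W$. If $W=D^n/H$, then $\widehat W=S^n/H$ and $\overline W=\overline{D^n}/H$.

\begin{lem}\label{le:double}
If $\psi$ is a cut-and-paste invariant, then $W\mapsto\psi(\widehat W)$ and $W\mapsto\psi(\overline W)$ are
local.
\end{lem}

\begin{proof}
Let $W'$ be obtained from $W$ by attaching a handle of type $(H,V_-,V_+)$. Then $W'\times[-1,1]$ is obtained from
$W\times[-1,1]$ by attaching $(D(V_-)\times D(V_+\oplus\R))/H$. On boundaries, this removes a copy of $B_1$ from
$\widehat W$ and glues in $B_2$ along their common boundary, where
\[
  B_1=\bigl(S(V_-)\times D(V_+\oplus\R)\bigr)/H,\qquad
  B_2=\bigl(D(V_-)\times S(V_+\oplus\R)\bigr)/H.
\]
Let $A_1$ be the closure of the complement of $B_1$ in $\widehat W$, and let $A_2$ be another copy of $B_1$. Then
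$X_{11}=\widehat W$ and $X_{12}=\widehat{W'}$, so
\[
  \psi(\widehat{W'})-\psi(\widehat W)=\psi(X_{22})-\psi(X_{21}).
\]
The right side depends only on the type. The whole construction is compatible with the involution, which acts on
$B_1$ and $B_2$ by changing the sign of the coordinate in $\R$. Dividing all four pieces by it proves the second
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbifolds}]
Let $X$ be a compact $n$-orbifold, and choose $H_i$ and $m_i$ as in Lemma~\ref{le:discs}. For a finite subgroup
$H\subseteq O(n)$, put $c_H=\cl{F(\overline{D^n}/H)}\in K_n$. The three lemmas above give
\begin{equation}\label{eq:three}
  \mu(X)=\sum_im_i\,\nu_{H_i},\qquad
  \cl{F(X)}=\sum_im_i\,c_{H_i},\qquad
  2\psi(X)=\sum_im_i\,\psi(S^n/H_i),
\end{equation}
the last for every cut-and-paste invariant $\psi$.

\smallskip\noindent\textbf{Necessity.}
Let $E$ be a tensor product of exterior powers. Extend the function $(h)\mapsto\tr E(h)$ linearly to formal
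combinations of conjugacy classes, and denote it by $\tr_E$. By~\eqref{eq:mu} and~\eqref{eq:index}, the equation
\begin{equation}\label{eq:kawasaki}
  \ind_E\cl{F(X)}=\tr_E\mu(X)
\end{equation}
holds for $X=S^n/H$. Both sides are real-valued cut-and-paste invariants, so by the last formula
in~\eqref{eq:three} it holds for all $X$. (Compare Kawasaki's index formula~\cite{Ka}.) As $E$ varies, the
functions $\tr E(h)$ span all polynomials in the coefficients of the characteristic polynomial of $h$. These
coefficients determine the conjugacy class of $h\in O(n)$, so such polynomials take arbitrary values on any finite
set of classes. Therefore~\eqref{eq:kawasaki} shows that $F(X)$ determines $\mu(X)$.

\smallskip\noindent\textbf{Sufficiency.}
We check that $H\mapsto c_H$ satisfies the hypotheses of Lemma~\ref{le:groups} below. It is clearly invariant under
conjugation. Put $Q=F(\overline{D^n})$, and let $G\subseteq O(n)$ be finite. Sending a real representation $R$ of
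$G$ to $\cl{(R\otimes Q)^G}$ defines a homomorphism $RO(G)\to K_n$. It takes the permutation representation
$\R[G/H]$ to $\cl{Q^H}=c_H$, which gives the second hypothesis.

Now let $X$ and $Y$ be non-empty with $\mu(X)=\mu(Y)$. Subtract the first two formulas of~\eqref{eq:three} for $Y$
from those for $X$. Lemma~\ref{le:groups} then gives $\cl{F(X)}=\cl{F(Y)}$. Both spaces have rank $n$, so
$F(X)\cong F(Y)$ by Proposition~\ref{prop:cancel}.
\end{proof}

For a manifold $M$ we can take all of the $H_i$ to be trivial. Then~\eqref{eq:three} says that
$\cl{F(M)}=\chi(M)\,c_{\{1\}}$, and the next lemma is not needed. For orbifolds, its point is that no further
invariants of finite order can occur.

\begin{lem}\label{le:groups}
Let $H\mapsto c_H$ be a function from the finite subgroups of $O(n)$ to an abelian group. Suppose that:
\begin{enumerate}
\item conjugate subgroups have the same value;
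\item if the $H_i$ lie in a finite subgroup $G$ and $\sum m_i\,\R[G/H_i]=0$ in the real representation ring
$RO(G)$, then $\sum m_ic_{H_i}=0$.
\end{enumerate}
Then for all finite subgroups $H_i$ and integers $m_i$, the relation $\sum m_i\nu_{H_i}=0$ implies
$\sum m_ic_{H_i}=0$.
\end{lem}

\begin{proof}
Let $\ell=\lfloor n/2\rfloor$, and let $N=(O(2)\wr\Sigma_\ell)\times O(n-2\ell)$ be the normalizer in $O(n)$ of the
standard maximal torus. Then $N=(\R/\Z)^\ell\rtimes\Gamma$, where the finite group $\Gamma$ acts by signed
permutations. If $L$ is a finite subgroup of a group $G$, let $\nu_L^G$ be defined like $\nu_L$, but using conjugacy
classes in $G$.

\smallskip\noindent\textbf{Step 1: Subgroups of $N$.}
We show that if $L_j\subseteq N$ and $\sum m_j\nu^N_{L_j}=0$, then $\sum m_jc_{L_j}=0$. Consider the locally finite
subgroup $N_0=(\Q/\Z)^\ell\rtimes\Gamma$. The group $N$ acts by affine maps on the $\Q$-vector space
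$N/N_0=(\R/\Q)^\ell$. A finite subgroup fixes the barycentre of an orbit, and so is conjugate in $N$ to a subgroup of
$N_0$. Thus we may assume that $L_j\subseteq N_0$.

A $\Q$-linear retraction $\R\to\Q$ induces a retraction of groups $N\to N_0$. So elements of $N_0$ which are conjugate
in $N$ are conjugate in $N_0$. We can therefore find a finite subgroup $G\subseteq N_0$, containing all of the $L_j$,
such that elements of $\bigcup L_j$ which are conjugate in $N$ are conjugate in $G$. Then $\sum m_j\nu^G_{L_j}=0$. The
character of $\R[G/L]$ at $g$ is the coefficient of the class of $g$ in $\nu^G_L$, multiplied by the order of the
centralizer of $g$. Hence $\sum m_j\R[G/L_j]=0$, and (2) applies.

\smallskip\noindent\textbf{Step 2: Transfer to $N$.}
The closed manifold $Z=O(n)/N$ is the quotient of $SO(n)$ by the normalizer of its maximal torus. So it has the real
homology of a point~\cite{Bo}. Let $h\in O(n)$ have finite order. For $gN\in Z^h$, the element $g^{-1}hg$ lies in $N$,
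and its conjugacy class $(g^{-1}hg)_N$ in $N$ depends only on $gN$. This class is locally constant on $Z^h$, since the
elements of a given finite order in a compact Lie group form finitely many conjugacy classes, each of them closed. Put
\[
  t(h)=\sum_C\chi(C)\,(g_C^{-1}hg_C)_N ,
\]
where $C$ runs over the components of $Z^h$ and $g_CN\in C$. This depends only on $(h)$, and we extend $t$ linearly to
formal combinations of conjugacy classes.

Let $H\subseteq O(n)$ be finite. Choose an $H$-equivariant triangulation of $Z$ in which each simplex $\sigma$ is fixed
pointwise by its stabilizer $H_\sigma$. In the sums below, $\sigma$ runs over representatives of the orbits of simplices.
Choose a point $g_\sigma N$ of $\sigma$, and put $L_\sigma=g_\sigma^{-1}H_\sigma g_\sigma\subseteq N$. The simplicial
chain complex of $Z$ shows that $\R[H/H]=\sum_\sigma(-1)^{\dim\sigma}\R[H/H_\sigma]$ in $RO(H)$. So by (1) and (2),
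\[
  c_H=\sum_\sigma(-1)^{\dim\sigma}c_{L_\sigma}.
\]
On the other hand, counting the pairs consisting of an element of $H$ and a simplex that it fixes gives
\[
  \sum_\sigma(-1)^{\dim\sigma}\nu^N_{L_\sigma}=\frac1{|H|}\sum_{h\in H}t(h)=t(\nu_H).
\]
Applying this to each $H_i$, we rewrite $\sum m_ic_{H_i}$ as an integer combination $\sum m_j'c_{L_j}$ with
$L_j\subseteq N$ and $\sum m_j'\nu^N_{L_j}=t(\sum m_i\nu_{H_i})=0$. By Step 1, this combination is zero.
\end{proof}

\end{document}
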